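\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vk}{{\bf k}}
\newcommand{\cN}{{\cal N}}
\newcommand{\eF}{\epsilon_F}
\newcommand{\eB}{\epsilon_B}
\begin{document}

\title{Optimal mixing of Rashba and Dresselhaus spin-orbit couplings\\
for pair condensation with Fermi atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which mixture of Rashba and Dresselhaus couplings, at fixed strength $v$, maximizes the condensate fraction of a Fermi superfluid in zero-temperature mean-field theory. Numerical studies have always favored a single coupling. In three dimensions we prove that the gap and the condensate fraction strictly decrease with the mixing, for all densities, scattering lengths and strengths. In two dimensions we prove that this holds for every binding energy if and only if $v^2\le v_F^2/2$. Above this threshold and at weak attraction the optimum is a mixture, which we obtain from an explicit equation, and it exceeds the only-Rashba value by an unbounded factor. We also show that the singlet fraction can increase with the mixing in both dimensions.
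\end{abstract}

\maketitle

\section{Introduction}

The condensate fraction of a Fermi gas has been measured along the crossover from the Bardeen-Cooper-Schrieffer (BCS) state to a Bose-Einstein condensate (BEC) of molecules \cite{regal,zwierlein}, and it is well described at low temperature by mean-field theory \cite{odlro}. Synthetic spin-orbit coupling, now available for fermions \cite{wang,cheuk,huang}, provides a further way to control it. A Rashba term induces triplet pairing \cite{gorkov}, raises the density of states at low energy \cite{cappelluti}, and can drive the crossover by itself \cite{shenoy}. The resulting condensate has been calculated at the mean-field level \cite{dms1,zz1} and by quantum Monte Carlo methods \cite{shi}. When the Rashba and Dresselhaus terms are equal, on the other hand, the coupling can be gauged away \cite{iskin,dms2}.

Dell'Anna, Mazzarella and Salasnich \cite{dms2} interpolated between these two cases at fixed strength. Solving the mean-field equations numerically in two (2D) and three (3D) dimensions, they concluded that the total condensate fraction is largest for a single coupling, and that mixing always lowers the singlet fraction. Later numerical work in 2D supported the first conclusion. Zhou and Zhang \cite{zz2} noticed that the density of states at the Fermi level can have a peak at intermediate mixing, but found that the gap does not follow it. Zhou \cite{zhou} included binding energies as small as $10^{-3}$ times the Fermi energy and reported that anisotropy always suppresses condensation. To our knowledge none of these statements has been proved.

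In this paper we treat the same model analytically. We prove the first conclusion of Ref.~\cite{dms2} in 3D for all parameters, in the stronger form of strict monotonicity. In 2D we find the exact range of strengths in which it holds along the whole crossover. Outside that range it fails at weak attraction, where we determine the true optimum. The failure is caused by the saddle points of the lower band, whose van Hove singularity is known \cite{kozlov}, as is the enhancement of BCS pairing by such singularities \cite{hirsch}. Finally we show that the second conclusion fails in part of the BCS regime, both in 2D and in 3D.

\section{The model}

We set $\hbar=2m=1$ and consider, in $d=2$ or $3$ dimensions, the Hamiltonian of Ref.~\cite{dms2},
\be
H=\sum_\vk\Psi_\vk^\dagger\big[k^2-\mu+v_R(\sigma_xk_y-\sigma_yk_x)+v_D(\sigma_xk_y+\sigma_yk_x)\big]\Psi_\vk
-g_0\!\int\! d^dr\,\Psi_\uparrow^\dagger\Psi_\downarrow^\dagger\Psi_\downarrow\Psi_\uparrow ,
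\ee
with $v_R=v\cos\theta$, $v_D=v\sin\theta$ and $v>0$. The density $n$ defines the Fermi quantities $\eF=k_F^2$ and $v_F=2k_F$ of the gas without spin-orbit coupling. By symmetry we may take $0\le\theta\le\pi/4$. We put
\be
\eta=\sin2\theta,\qquad s=\frac{mv^2}{2}=\eF\frac{v^2}{v_F^2},\qquad w=s(1+\eta\cos\psi),\qquad w_\pm=s(1\pm\eta),
\ee
where $\psi$ is twice the azimuth of $\vk$, measured from the $k_y$ axis. The two bands are $\epsilon=k^2\pm\gamma$, with $\gamma=2k_\perp\sqrt w$ and $k_\perp^2=k_x^2+k_y^2$. The spectrum starts at $-w_+$. For negative energies we write $x=-\epsilon$.

An overline denotes the average over $\psi\in[0,\pi]$. For a smooth function $F$ and $0<\eta<1$,
\be
\partial_\eta\overline{F(w)}=s\,\overline{\cos\psi\,F'(w)}=s^2\eta\,\overline{\sin^2\psi\,F''(w)} .
\label{convex}
\ee
Mixing thus raises the average of a convex function of $w$ and lowers that of a concave one.

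The number of states per unit volume below $\epsilon$ is $\cN/2\pi$ in 2D and $\cN/2\pi^2$ in 3D, where $\cN=\overline{\cN_w}$. Solving for $k_\perp$ at fixed $\psi$ gives
\be
\cN^{2D}_w(\epsilon)=\begin{cases}\epsilon+2w,&\epsilon\ge0,\\ 2\sqrt{w(w-x)},&0<x<w,\\ 0,&x\ge w,\end{cases}
\qquad
\cN^{3D}_w(\epsilon)=\int_0^\infty dk_z\,\cN_w^{2D}(\epsilon-k_z^2).
\label{Nw}
\ee
We define $\rho_w=\partial_\epsilon\cN_w$, the density of states $\rho=\overline{\rho_w}$, and
\be
M(\epsilon)=\partial_\eta\cN=s\,\overline{\cos\psi\,\partial_w\cN_w},\qquad U(\epsilon)=M/\rho .
\label{U}
\ee
A level labelled by its value of $\cN$ moves down at the rate $U$ as $\eta$ grows. Equation (\ref{Nw}) gives $0\le\partial_w\cN_w\le2\rho_w$, so $|U|\le2s$.

We need a few properties of the 2D case. There $\rho=1$ for $\epsilon>0$, while for $0<x<w_+$
\be
\rho=\frac1\pi\int_{\max(w_-,x)}^{w_+}\!dw\,\sqrt{\frac{w}{(w-w_-)(w_+-w)(w-x)}} .
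\label{rho2}
\ee
For $x<w_-$ this is the average of $\sqrt{w/(w-x)}\ge1$. For $x>w_-$ the substitution $w=w_+-(w_+-x)\sin^2\chi$ turns it into $(2/\pi)\int_0^{\pi/2}d\chi\,\sqrt{w/(w-w_-)}$. Hence
\be
\rho\ge1\ \text{ for }\epsilon>-w_+,\qquad \rho\text{ is nonincreasing in }x\text{ on }(w_-,w_+).
\label{rhoprop}
\ee
The first property, together with $\cN(0)=2s$ and $\cN_w\ge2(w-x)$, implies
\be
\cN(\epsilon)\le\max(\epsilon+2s,0),\qquad \int_{-x}^0\rho\,d\epsilon\le2x .
\label{Nbounds}
\ee
Finally, the lower end of the integral (\ref{rho2}) produces the van Hove singularity,
\be
\rho=\beta\ln_+\frac{\eF}{|\epsilon+w_-|}+O(1),\qquad \beta=\frac1\pi\sqrt{\frac{1-\eta}{2\eta}},
\label{vH}
\ee
where $\ln_+=\max(\ln,0)$. This estimate is uniform in $\epsilon$, and in $\eta$ on compact subsets of $(0,1)$.

\section{Gap order parameter and condensates}

Let $\xi=\epsilon-\mu$, $E=\sqrt{\xi^2+\Delta^2}$ and $c=\xi/E$. The mean-field number and gap equations \cite{dms2} take the form
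\be
\frac2d\,\eF^{d/2}=\frac12\int\rho\,(1-c)\,d\epsilon=\int\cN\,\frac{\Delta^2}{2E^3}\,d\epsilon ,
\label{number}
\ee
\be
G\equiv\lim_{\Lambda\to\infty}\Big[\int^\Lambda\frac{\rho}{E}\,d\epsilon-R_d(\Lambda)\Big]=\begin{cases}-\ln\eB,&d=2,\\ -\pi/a_s,&d=3,\end{cases}
\label{gap}
\ee
with $R_2=\ln2\Lambda$ and $R_3=2\sqrt\Lambda$. The binding energy $\eB$ and the scattering length $a_s$ are those of the gas without spin-orbit coupling. A cutoff in momentum gives the same limit, since the two bands displace the cutoff by opposite amounts at leading order.

Denote by $E_1$ and $E_2$ the values of $E$ on the lower and upper band. The singlet and triplet condensate fractions in a volume $V$ are \cite{dms2}
\be
f_{0,1}=\frac{\Delta^2}{8nV}\sum_\vk\Big(\frac1{E_1}\pm\frac1{E_2}\Big)^2,
\label{f01}
\ee
and the total fraction is
\be
f=f_0+f_1=\frac{d}{8\eF^{d/2}}\int\rho\,\frac{\Delta^2}{E^2}\,d\epsilon .
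\label{f}
\ee

We write $\langle\cdots\rangle$ for the average with the probability density $\rho/(IE^3)$, where $I=\int\rho\,E^{-3}d\epsilon$, and we set $\xi_*=\langle\xi\rangle$ and $c_*=\langle c\rangle$.

Equations (\ref{number}) and (\ref{gap}) have exactly one solution with $\Delta>0$. Indeed, Eq.~(\ref{number}) fixes $\mu$ for each $\Delta$, and along this curve $dG/d\Delta=-I(\Delta^2+\xi_*^2)/\Delta<0$. As $\Delta\to0$, $G$ diverges to $+\infty$. As $\Delta\to\infty$, $G\to-\infty$, because $E\ge\max(\Delta,\epsilon-\mu)$ and $\mu$ is bounded above by the inequality $\cN(\mu)\le(4/d)\eF^{d/2}$. The same bound shows that $\Delta\to0$ in the weak-attraction limit, uniformly in $\eta$ and for bounded $s$. The solution is continuous for $0\le\eta\le1$ and differentiable for $0<\eta<1$.

A dot will denote $d/d\eta$ at fixed $n$, $v$ and interaction. Using $\partial_\eta\int\rho F\,d\epsilon=-\int MF'd\epsilon$, the derivatives of Eqs.~(\ref{number}), (\ref{gap}) and (\ref{f}) are
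\be
\langle U\rangle+\dot\mu+\xi_*\frac{\dot\Delta}{\Delta}=0,\qquad
\langle U\xi\rangle+\xi_*\dot\mu-\Delta\dot\Delta=0,\qquad
\dot f=\frac{d\,\Delta^2I}{4\eF^{d/2}}\Big\langle c\Big(U+\dot\mu+\xi\frac{\dot\Delta}{\Delta}\Big)\Big\rangle .
\ee
Eliminating $\dot\mu$ we obtain
\be
\frac{\dot\Delta}{\Delta}=-\frac{\langle UP_1\rangle}{\Delta^2+\xi_*^2},\qquad
\dot f=-\frac{d\,\Delta^2I}{4\eF^{d/2}}\,\langle UP_2\rangle ,
\label{response}
\ee
where
\be
P_1=\xi_*-\xi,\qquad P_2=c_*-c+\kappa P_1,\qquad
\kappa=\frac{\langle c\,\xi\rangle-c_*\xi_*}{\Delta^2+\xi_*^2}.
\label{P}
\ee
We shall repeatedly use Chebyshev's inequality, by which two increasing (or two decreasing) functions have positive covariance. It gives $\kappa>0$. Both $P_1$ and $P_2$ therefore decrease strictly with $\epsilon$, and both have zero mean. It remains to find the signs of $\langle UP_1\rangle$ and $\langle UP_2\rangle$.

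\section{Results}

We first state the four results and then derive them from the spectrum.

\medskip\noindent
{\bf (A)} In 3D, for every $n$, $a_s$ and $v$, both $\Delta$ and $f$ decrease strictly as $\theta$ goes from $0$ to $\pi/4$.

\medskip\noindent
{\bf (B)} In 2D the same is true if
\be
v^2\le\tfrac12v_F^2\qquad\text{or}\qquad \eB\ge\tfrac3{10}\,mv^2 .
\label{condB}
\ee

\noindent
{\bf (C)} The first condition in (\ref{condB}) is sharp. In 2D, for $v^2>v_F^2/2$, let $\eta_L\in(0,1)$ be the unique solution of
\be
\frac{v_F^2}{v^2}=\frac2\pi\left[\sqrt{2\eta_L(1-\eta_L)}+(1+\eta_L)\arcsin\sqrt{\frac{2\eta_L}{1+\eta_L}}\right].
\label{etaL}
\ee
As $\ell=\ln(\eF/\eB)\to\infty$, every angle that maximizes $f$ satisfies $\sin2\theta\to\eta_L$, and
\be
\ln\max_\theta f\sim-\left(\pi\ell\sqrt{\frac{2\eta_L}{1-\eta_L}}\right)^{1/2},
\qquad\text{whereas}\qquad
\ln f(\theta=0)\sim-\frac{v_F^2}{4v^2}\,\ell .
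\label{asym}
\ee
The same statements hold for $\Delta/\eF$, $f_0$ and $f_1$. The gain over the only-Rashba case thus diverges for all four quantities.

\medskip\noindent
{\bf (D)} In 2D and in 3D, let $\Delta_0$ and $f^{(0)}$ be the gap and the condensate fraction at $v=0$. In the BCS limit $\Delta_0/\eF\to0$, taken at fixed $z=k_Fv/\Delta_0>0$,
\be
\frac{f_{0,1}}{f^{(0)}}\to\frac{1\pm{\cal A}}{2},\qquad
{\cal A}=\left[\frac1\pi\int_0^\pi\frac{d\chi}{\sqrt{1+z^2(k_\perp/k_F)^2(1+\eta\cos\psi)\sin^2\chi}}\right]_{\rm FS},
\label{singlet}
\ee
where $[\cdots]_{\rm FS}$ is the average over $|\vk|=k_F$. The function ${\cal A}$ increases strictly with $\eta$. In this limit mixing raises the singlet fraction and lowers the triplet one.

\bigskip\noindent
{\it Proof of (A).} We show that $U$ decreases strictly with $\epsilon$ for $0<\eta<1$. Chebyshev's inequality then gives $\langle UP_j\rangle>0$, and (A) follows from Eq.~(\ref{response}). Physically, mixing stretches the spectrum everywhere; in statistics this relation is called the dispersive order \cite{shaked}. Since $U$ is continuous, we can treat two energy ranges separately.

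For $-w<\epsilon\le0$, Eq.~(\ref{Nw}) gives $\cN_w=\frac\pi2\sqrt w\,(\epsilon+w)$ and $\rho_w=\frac\pi2\sqrt w$. For $\epsilon>0$ it gives
\be
\rho_w=\sqrt\epsilon+\sqrt w\arctan\sqrt{\frac w\epsilon}=\sqrt\epsilon\left[1+\int_0^1\frac{w\,dt}{\epsilon+wt^2}\right],\qquad
\partial_w\cN_w=\frac32\sqrt\epsilon+\frac{\epsilon+3w}{2\sqrt w}\arctan\sqrt{\frac w\epsilon}.
\ee
In the range $\epsilon>-w_-$, $\rho_w$ is strictly concave in $w$ on $[w_-,w_+]$. Hence $\partial_\epsilon M=\partial_\eta\rho<0$ by Eq.~(\ref{convex}). At large $\epsilon$ we have $\partial_w\cN_w=2\sqrt\epsilon+O(\epsilon^{-1/2})$, so $M\to0$. Thus $M$ is positive and decreasing. As $\rho$ is nondecreasing, $U$ decreases in this range.

In the remaining range, $w_-<x<w_+$, we set $s=1$ and write $x=1+\eta\cos\psi_0$ with $0<\psi_0<\pi$. Only the directions $\psi<\psi_0$ contribute, and
\be
U=\frac1W\int_0^{\psi_0}\cos\psi\left[\sqrt w+\frac{w-x}{2\sqrt w}\right]d\psi,\qquad W=\int_0^{\psi_0}\sqrt w\,d\psi .
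\label{U3}
\ee
Differentiating, with $d\psi_0/dx=-1/(\eta\sin\psi_0)$, we get
\be
W\frac{dU}{dx}=\frac{\sqrt x}{\eta\sin\psi_0}\,(U-\cos\psi_0)-\frac12\int_0^{\psi_0}\frac{\cos\psi}{\sqrt w}\,d\psi .
\label{dU}
\ee
Since $w^{-1/2}$ increases with $\psi$, an integration by parts shows that the last integral is at most $\sin\psi_0/\sqrt x$.

To bound $U$ from below, note that $(w-x)/\sqrt w$ decreases with $\psi$ and vanishes at $\psi_0$. Its contribution to Eq.~(\ref{U3}) is then nonnegative, again by parts. Applying Chebyshev's inequality to $\cos\psi$ and $\sqrt w$, we find
\be
U\ge\frac{\sin\psi_0}{\psi_0}>\frac{1+\cos\psi_0}{2},
\ee
where the second step is $\tan(\psi_0/2)>\psi_0/2$. Moreover $x/\eta\ge1+\cos\psi_0$. The first term on the right of Eq.~(\ref{dU}) therefore exceeds
\[
\frac{(1+\cos\psi_0)(1-\cos\psi_0)}{2\sqrt x\,\sin\psi_0}=\frac{\sin\psi_0}{2\sqrt x}.
\]
Hence $dU/dx>0$, which proves (A).

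\bigskip\noindent
{\it Proof of (B).} In 2D, $U$ is not monotonic and a different criterion is needed. We fix $0<\eta<1$ and regard all functions as functions of $x$.

{\it (i) Shape of $U$.} By Eqs.~(\ref{convex}) and (\ref{Nw}), $M=0$ for $x\le0$ and $M<0$ for $0<x<w_-$, where $\cN_w$ is concave in $w$. For a smooth function $g$ put $\Phi(w)=2w^2\int_0^1\sqrt{1-t}\,g(wt)\,dt=\int_0^w\cN_w\,g\,dx$. Then
\be
\Phi''(w)=w^{-5/2}\int_0^w\sqrt{\frac{x}{w-x}}\;(x^{5/2}g)'\,dx .
\ee
Indeed, for $g=x^j$ both sides equal $\sqrt\pi\,w^j\,\Gamma(j+3)/\Gamma(j+\frac52)$, and polynomials are dense in $C^2$. Equation (\ref{convex}) now yields
\be
\int_0^{w_+}Mg\,dx=\int_0^{w_+}K\,(x^{5/2}g)'\,dx,\qquad
K(x)=\frac1{\pi\eta}\int_{\max(w_-,x)}^{w_+}\!dw\,\sqrt{\frac{x(w-w_-)(w_+-w)}{w^5(w-x)}}>0 .
\label{K}
\ee
As $M$ is integrable and $K$ is bounded, this identity extends to Lipschitz functions $g$. It also implies $M=-x^{5/2}K'$.

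For $x>w_-$ we set $r=1/x-1/w_+$ and substitute $1/w=1/w_++\tau r$, obtaining
\be
K=\frac{\sqrt{w_+}}{\pi\eta}\int_0^1d\tau\sqrt{\frac{\tau}{1-\tau}}\;r\sqrt{1-\frac{w_-}{w_+}-w_-\tau r},\qquad M=\sqrt x\,\frac{dK}{dr}.
\ee
The integrand is concave in $r$. So $dK/dr$ increases with $x$, and it is positive near $x=w_+$. Together with (\ref{rhoprop}), this shows that there is a point $x_0\in[w_-,w_+)$ such that $U\le0$ for $x<x_0$, while $U$ is positive and strictly increasing on $(x_0,w_+)$.

{\it (ii) A criterion.} Let $P$ be $P_1$ or $P_2$. It increases with $x$ and has zero mean, so it vanishes at one point $x_1<w_+$. Put
\be
q=x+\mu,\qquad E_x=\sqrt{q^2+\Delta^2},\qquad A=\frac{3q}{E_x^2}-\frac5{2x}.
\ee
We claim that $\langle UP\rangle>0$ provided that
\be
AP<\frac{dP}{dx}\quad\text{at every }x\in(0,w_+)\text{ where }P>0 .
\label{crit}
\ee
If $x_1>x_0$, step (i) gives $[U-U(x_1)]P\ge0$ everywhere, with strict inequality for $x>x_1$. The claim then follows from $\langle P\rangle=0$.

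If $x_1\le x_0$, let $g=P/E_x^3$ and $g_+=\max(g,0)$. Both $M$ and $g$ are nonpositive for $x<x_1$, so
\be
I\langle UP\rangle\ge\int_0^{w_+}Mg_+\,dx=\int_0^{w_+}K\,(x^{5/2}g_+)'\,dx>0 .
\ee
The last step holds because $(x^{5/2}g)'=x^{5/2}E_x^{-3}(dP/dx-AP)$. Since $dP/dx>0$, we need to check (\ref{crit}) only at points where $A>0$. At such points $q>0$.

{\it (iii) The case $\eB\ge\frac3{10}mv^2$.} Here $\eB\ge\frac3{10}w_+$. We use $\rho\ge1$ on $\epsilon>-x$ in Eq.~(\ref{gap}) and discard the rest of the integral. This gives $-\ln\eB\ge-\ln(E_x-q)$, that is, $E_x\ge q+\eB$. For $q>0$ it follows that $5E_x^2\ge20q\eB\ge6qx$. Thus $A\le0$ everywhere and (\ref{crit}) holds.

{\it (iv) The case $v^2\le v_F^2/2$.} Here $\eF\ge2s\ge w_+$. Inserting the first bound (\ref{Nbounds}) in Eq.~(\ref{number}), we get $2\eF\le\mu+2s+\sqrt{(\mu+2s)^2+\Delta^2}$. Hence $\mu+2s\ge\eF-\Delta^2/4\eF$. In units where $\Delta=1$, this implies
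\be
\nu\equiv\max(-\mu,0)\le\frac1{4w_+}.
\ee
Let $x\in(0,w_+)$ be a point with $A>0$. If $\nu>0$ then $q<x<w_+$. In all cases, therefore, $\nu q\le\frac14$ and $xq\le q^2+\frac14$, so that
\be
0<A\le\frac{q\,(q^2-\frac72)}{2(q^2+1)(q^2+\frac14)} .
\ee
We deduce
\be
q^2>\tfrac72,\qquad\nu<\tfrac17,\qquad AE_x<\tfrac12,\qquad A<\tfrac1{10}.
\label{small}
\ee
The last bound follows from $q^3-5q^2+\frac54q+\frac{35}2>0$, which holds because $q^3-5q^2\ge-\frac{500}{27}$ and $q>1.8$.

Next we split $\rho$ into the unit step on $\epsilon>-x$ and a nonnegative remainder, which is supported at $\epsilon<0$. With the weight $E^{-3}$, the step has mean $\xi$ equal to $E_x-q=1/(E_x+q)$, and mean $c$ equal to $\frac12(1-q/E_x)<\frac17$. On the remainder, $\xi$ and $c$ are at most $\nu$, and $\nu\le1/(4q)<1/(E_x+q)$. Therefore
\be
\xi_*\le E_x-q<1/\sqrt{15},\qquad c_*<\tfrac17 .
\label{upper}
\ee
For the gap, $P_1=\xi_*+q\le E_x$. Thus $AP_1<\frac12<dP_1/dx=1$, and (\ref{crit}) holds. For the condensate, $P_2<\frac87+\kappa E_x$ and $dP_2/dx>\kappa$. Thus $AP_2<\frac4{35}+\frac\kappa2$, and (\ref{crit}) holds if $\kappa\ge\frac8{35}$. We now show that $\kappa>\frac14$.

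Let $F(\xi)\ge0$ be even and nonincreasing in $|\xi|$, with $F(0)=1$. By the second bound (\ref{Nbounds}), $\rho$ may be replaced by $2$ in an upper estimate of its integral against any nonnegative function that is nonincreasing on $x>0$. The function $F$ is of this kind once it is replaced by $1$ on $0<x<\nu$. Hence $\int\rho F\,d\epsilon\le\frac32\int F\,d\xi+2\nu$. Choosing $F=E^{-3}$ and $F=E^{-2}$ gives
\be
I<\frac{23}7,\qquad \int\frac{\rho}{E^2}\,d\epsilon<\frac{3\pi}2+\frac27<5 .
\ee
Since $\rho\ge1$ for $\xi>-\sqrt3$, we also have $I\ge1+\sqrt3/2>\sqrt3$ and
\be
I\xi_*=2\int_{\xi>0}\frac{\rho\,\xi}{E^3}\,d\epsilon-\int\frac{\rho\,|\xi|}{E^3}\,d\epsilon>2-5 .
\ee
Thus $\xi_*>-\sqrt3$.

Write $\xi=\tan\alpha$, $\xi_*=\tan\alpha_*$, $S=\sin\alpha_*$ and $C=\cos\alpha_*$. The bounds on $\xi_*$ give $C>\frac12$ and $S<\frac14$. The definition (\ref{P}) becomes
\be
\kappa I=C\int_{-\pi/2}^{\pi/2}\rho\,(\sin\alpha-S)\sin(\alpha-\alpha_*)\,d\alpha .
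\ee
The integrand is nonnegative, and $\rho\ge1$ for $\alpha>-\pi/3$. Consequently
\be
\kappa I\ge C\left[\Big(\frac{5\pi}{12}-\frac{\sqrt3}8\Big)C-\frac S8-\frac{SC}2+\Big(1+\frac{\sqrt3}2\Big)S^2\right]
\ge C^2+\frac95CS^2-\frac58\max(S,0).
\ee
For $S\le0$ the right side is at least $\frac9{10}$. For $0<S<\frac14$ we have $\frac95C>1$, so it exceeds $1-\frac5{32}$. In both cases $\kappa>\frac{27}{32}\cdot\frac7{23}>\frac14$. This proves (B).

\bigskip\noindent
{\it Proof of (C).} We set $\eF=1$, so that $2s>1$, and we put $L=\ln(1/\Delta)$. By Sec.~III, $L\to\infty$ uniformly in $\eta$. The noninteracting Fermi level $\mu_0(\eta)$, defined by $\cN(\mu_0)=1$, is continuous in $\eta$ and lies in $(-w_+,0)$. From Eq.~(\ref{Nw}),
\be
\cN(-w_-)=\frac4\pi\int_0^{\sqrt{w_+-w_-}}\sqrt{w_+-t^2}\,dt ,
\ee
which equals $s$ times the right side of Eq.~(\ref{etaL}), evaluated at $\eta$. That expression has the derivative $\frac2\pi[\sqrt{2(1-\eta)/\eta}+\arcsin\sqrt{2\eta/(1+\eta)}]>0$, and it grows from $0$ to $2$. So $\eta_L$ exists and is unique. It is the only mixing at which $\mu_0$ equals the saddle-point energy $-w_-$, that is, the Lifshitz point.

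In Eq.~(\ref{number}), $\Delta^2/2E^3$ is a probability density of width $\Delta$ centered at $\mu$. Equation (\ref{Nw}) gives $|\cN(\epsilon)-\cN(\mu)|\le|\xi|+2\sqrt{w_+|\xi|}$. With $\rho\ge1$, this shows that $\mu\to\mu_0$ uniformly in $\eta$. Near $\eta_L$, Eq.~(\ref{vH}) bounds the same difference by a constant times $|\xi|\,[1+\ln_+(1/|\xi|)]$, and therefore $\mu-\mu_0=O(\Delta L)$.

Outside any fixed neighborhood of $\eta_L$, the level $\mu_0$ stays away from $-w_+$ and $-w_-$, and $\rho$ is continuous near $\mu_0$. Equations (\ref{gap}) and (\ref{f}) then give, uniformly in $\eta$,
\be
\ell\sim2\rho(\mu_0)L,\qquad f\sim\frac\pi4\rho(\mu_0)\Delta .
\label{regular}
\ee
In this region $-\ln f$ is at least a constant times $\ell$. At $\eta=0$ we have $\rho(\mu_0)=2s$, which gives the second formula in (\ref{asym}).

Inside a small neighborhood of $\eta_L$, Eq.~(\ref{vH}) gives
\be
\ell=\beta J(\delta)+O(L),\qquad J(\delta)=\int\frac{d\xi}{E}\,\ln_+\frac1{|\xi-\delta|},\qquad\delta=-w_--\mu .
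\ee
Both factors in $J$ are symmetric and decreasing about their centers. The rearrangement inequality therefore yields $J(\delta)\le J(0)=L^2+O(L)$, so that $L\ge[1-o(1)]\sqrt{\ell/\beta(\eta)}$.

At $\eta=\eta_L$ we have $|\delta|\le b\Delta L$ for some constant $b\ge1$. On the region $b\Delta L<|\xi|<\frac12$ we have $|\xi-\delta|\le2|\xi|$ and $E=|\xi|[1+o(1)]$. Keeping only this region gives $J\ge[1-o(1)]L^2$. Hence $L\sim\sqrt{\ell/\beta(\eta_L)}$ at the Lifshitz point.

Throughout the neighborhood, Eqs.~(\ref{rhoprop}) and (\ref{vH}) place $f$ between constant multiples of $\Delta$ and $\Delta L$, so $\ln f\sim-L$. Comparing with Eq.~(\ref{regular}), we see that all maximizers of $f$ and of $\Delta$ tend to $\eta_L$. The first formula in (\ref{asym}) follows from the continuity of $\beta$.

Finally, $\mu$ is eventually negative and bounded away from zero, so that $E_2\ge k^2+|\mu|$. Applying the Cauchy-Schwarz inequality to $f_0-f_1=(\Delta^2/2nV)\sum_\vk(E_1E_2)^{-1}$ gives $f_0-f_1=O(\Delta\sqrt f)=o(f)$. Thus $f_0\sim f_1\sim f/2$ uniformly in $\eta$, which completes the proof of (C).

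\bigskip\noindent
{\it Proof of (D).} In this limit $s=z^2\Delta_0^2/4\eF$. We have $\Delta\to0$, $\mu\to\eF$ and $\langle|\xi|\rangle=O(\Delta)$, uniformly in $\eta$. Equation (\ref{response}) and $|U|\le2s$ then give $|\dot\Delta|\le4s\langle|\xi|\rangle/\Delta=O(s)$. At $\eta=1$ the coupling is a pure gauge and $\Delta=\Delta_0$ \cite{iskin,dms2}. Hence $\Delta/\Delta_0\to1$ for all $\eta$.

In Eq.~(\ref{f01}) we substitute $k^2-\mu=\Delta t$. At fixed $t$, the ratio $\gamma/\Delta$ tends to $u=z(k_\perp/k_F)\sqrt{1+\eta\cos\psi}$, with $|\vk|=k_F$. The integrands are dominated by a constant times $(1+|t|)^{-3/2}$. It follows that $f/f^{(0)}\to1$ and
\be
\frac{f_0-f_1}{f^{(0)}}\to\left[\frac1\pi\int_{-\infty}^\infty\frac{dt}{\sqrt{[(t-u)^2+1][(t+u)^2+1]}}\right]_{\rm FS}
=\left[\frac1\pi\int_0^\pi\frac{d\chi}{\sqrt{1+u^2\cos^2\chi}}\right]_{\rm FS}={\cal A},
\ee
where we put $|t|=\sqrt{1+u^2}\tan(\chi/2)$. The last integrand is strictly convex in $w$ for almost every $\chi$ and direction. By Eq.~(\ref{convex}), ${\cal A}$ increases strictly with $\eta$. This proves (D).

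\section{Conclusions}

We have determined when a single spin-orbit coupling is the best choice for pair condensation at fixed strength. In 3D it always is, because mixing stretches the whole single-particle spectrum. In 2D it is the best choice for every binding energy exactly when $v^2\le v_F^2/2$, that is, when the noninteracting Fermi level does not lie below the band crossing. For stronger coupling, the Fermi level can be tuned onto the saddle points of the lower band. At weak attraction this mixture is optimal, and the condensate fraction then vanishes more slowly than any power of $\eB$. The singlet fraction obeys no general monotonicity law in either dimension.

All these results concern the zero-temperature mean-field theory used in Refs.~\cite{dms2,zz2,zhou}. Results (C) and (D) are asymptotic. They disprove the general rules inferred from the numerical curves of those works, but they do not conflict with the curves themselves. For $v^2>v_F^2/2$ we have not located the binding energy below which a mixture becomes optimal. Result (B) shows that it lies below $\frac3{10}mv^2$, and we do not claim that this constant is sharp.

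\end{document}
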